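\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gb}{\overline{g}}
\newcommand{\rb}{\overline{r}}
\newcommand{\gh}{\widehat{g}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Ricci Solitons with conical Singularities]
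{Ricci Solitons on compact Spaces\\ with conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53C25, 58J05.}
\keywords{Ricci solitons, conical singularities, edge singularities, stratified spaces}

\begin{abstract}
We show that on a compact space whose singularities are conical and of codimension at least
three, every Ricci soliton is gradient and every steady or expanding one is Einstein. The
singularities need not be isolated. Nothing is assumed about the curvature of the cross
sections, the growth of the soliton vector field, or the rate at which the metric approaches
its tangent cones. The codimension is optimal: in each dimension $m\geq 3$ we construct
non-gradient solitons with an edge of codimension two and cone angles in any prescribed
interval. On surfaces, the sharp threshold for the cone angles is $\pi$.
\end{abstract}

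\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

One of the first consequences that Perelman \cite{Per} drew from his entropies concerns the
self-similar solutions of the Ricci flow. A Riemannian manifold $(M^m,g)$ is a
\emph{Ricci soliton} if
\begin{equation}\label{soliton}
\ric(g)+\tfrac12\,\cL_Xg=c\,g
\end{equation}
for a smooth vector field $X$ and a constant $c$. It is \emph{shrinking}, \emph{steady} or
\emph{expanding} according as $c>0$, $c=0$ or $c<0$, and it is \emph{gradient} if
\eqref{soliton} can be satisfied with $X=\nabla f$. On a closed manifold all Ricci solitons
are gradient \cite{Per}, and the steady and expanding ones are Einstein \cite{Ham,Ive}.

We ask for which singular spaces these two facts persist. On manifolds with isolated conical
singularities, Perelman's functionals were developed by Dai and Wang \cite{DW1,DW2} and by
Ozuch \cite{Ozu}. They can be finite only under a curvature condition on the cross section
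$(F^n,g_F)$, $n=m-1$. Kr\"oncke and Vertman studied the minimizers and obtained the following
result as one of their main theorems.

\begin{thm}[{\cite[Theorem 1.4]{KV}}]\label{KV}
Let $(M^m,g)$ be a compact Ricci soliton with isolated conical singularities, near which
$g=dx^2+x^2g_F+h$ with $|x^k\nabla^kh|=O(x^\gamma)$ for some $\gamma>0$ and all $k$. Assume
either $m\geq5$ and $\scal(g_F)=n(n-1)$, or $m=4$ and $\ric(g_F)=(n-1)g_F$. Then $(M,g)$ is
gradient, and it is Einstein if $c\leq0$.
\end{thm}

Later, Dai and Wang \cite{DW3} removed the restriction on the dimension for steady and
expanding solitons that are already known to be gradient. That result still requires isolated
singularities, a rate $\gamma>0$ and $\scal(g_F)=n(n-1)$.

We work with the \emph{conical spaces} of Definition \ref{def-conical}. Each singular point
of such a space has a tangent cone whose cross section is again a conical space, and the
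metric may approach this cone arbitrarily slowly. Isolated conical singularities, edges and
iterated edges are all of this type. As usual, $M$ denotes the regular part, and
\eqref{soliton} is required on $M$ only. Our first main result is as follows.

\begin{thm}\label{main}
Let $(M^m,g)$, $m\geq3$, be a conical space with singularities of codimension at least three.
Let $X$ be any smooth vector field on $M$ which solves \eqref{soliton}.
\begin{itemize}
\item[(i)] Every cross section satisfies $\ric(g_F)=(n-1)g_F$, and $X$ is bounded.
\item[(ii)] The soliton is gradient. More precisely, $X=\nabla f+Y$ with a Killing field $Y$,
and $f$, $|\nabla f|$ and $\scal(g)$ are bounded.
\item[(iii)] If the soliton is steady or expanding, then $\ric(g)=c\,g$.
\end{itemize}
\end{thm}

The proof is given in Theorems \ref{cones-flat}, \ref{X-bounded} and \ref{gradient}. In
particular, Theorem \ref{KV} holds in all dimensions $m\geq3$ with no hypothesis on the cross
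section. Our second main result says that the codimension cannot be lowered, however the size
of the cone angles is restricted.

\begin{thm}\label{main-edge}
Let $m\geq3$ and let $I\subset(0,\infty)$ be a nonempty open interval. There is a shrinking
Ricci soliton on $S^m\setminus S^{m-2}$ which has an edge singularity along $S^{m-2}$, has
all its cone angles in $I$, and is not gradient.
\end{thm}

In these examples the cone angle varies along the edge. We do not decide what happens for
$m\geq 3$ if the angles are small and constant. Our third main result treats the remaining
dimension.

\begin{thm}\label{main-surface}
Consider compact surfaces with isolated conical singularities of some rate $\gamma>0$.
\begin{itemize}
\item[(i)] If all cone angles are at most $\pi$, then every Ricci soliton is gradient, and
every steady or expanding one has constant curvature.
\item[(ii)] For every $\vartheta>\pi$ there are shrinking, steady and expanding solitons on
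the sphere with four cone points, all of angle less than $\vartheta$, which are not gradient.
\end{itemize}
\end{thm}

Theorems \ref{main-edge} and \ref{main-surface} are proved in \S\ref{sec-two}. Gradient
solitons on cone surfaces were classified by Ramos \cite{Ram}, see also \cite[\S5]{MRS}. In
(ii) the soliton field does not vanish at three of the cone points.

The proof of Theorem \ref{main} does not use the entropies. In \S\ref{sec-cones} we integrate
\eqref{soliton} along geodesics and find $|X|=o(1/r)$, where $r$ is the distance to the
singular set. In codimension three this is just the borderline given by the Green's function.
We get past it in \S\ref{sec-bounded}, using that the linearized curvature forms have no
periods. In \S\ref{sec-gradient} we obtain the potential $f=-\log u$ from the linear equation
$\dive(\nabla u+uX)=0$.

Several ingredients come from elsewhere. Dunajski and Lucietti \cite{DL} used the same linear
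equation, together with a divergence identity, to produce Killing fields on smooth compact
extremal horizons. The weighted Bianchi identity \eqref{bianchi} underlies Perelman's theorem,
compare the elliptic proof in \cite{ELM}. Decay estimates by blow-up follow the scheme of
\cite{Sim}. Refined Kato inequalities are a classical tool for removing singularities, see
\cite{BKN}, and Theorem \ref{main-edge} uses the gauge of DeTurck \cite{DeT}. For recent
removability theorems for Einstein metrics with non-isolated singularities we refer to
Antonelli and Sz\'ekelyhidi \cite{AS}.

\section{Preliminaries on spaces with conical singularities}

We use the sign convention $\Delta=\dive\nabla$. Integrals are taken with respect to the
Riemannian measure, and $C$ denotes a positive constant that may change from line to line.

\subsection{Conical spaces}

Let $(M^m,g)$ be a connected Riemannian manifold without boundary whose metric completion
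$\widehat M$ is compact. We put
\[
\Sigma:=\widehat M\setminus M,\qquad r:=\min\{1,\dist(\cdot,\Sigma)\},
\]
so that $r\equiv1$ if $\Sigma=\varnothing$. The sets $\Sigma$ and $\{r\geq t\}$, $t>0$, are
compact. If $(F,g_F)$ is another such manifold, with corresponding data $\Sigma_F$ and $r_F$,
we write
\[
\cC(F):=(0,\infty)_x\times F,\qquad \gb:=dx^2+x^2g_F,\qquad \rb(x,z):=x\,r_F(z).
\]

\begin{defn}\label{def-conical}
A \emph{conical space} of dimension one is a circle. For $m\geq2$ we call $(M^m,g)$ a
\emph{conical space} if each $p\in\Sigma$ has the following property. There are a conical
space $(F^n,g_F)$, $n=m-1$, called the \emph{cross section} at $p$, and a homeomorphism
between a neighborhood of $p$ in $\widehat M$ and a ball around the vertex in the completion
of $\cC(F)$. It takes $p$ to the vertex, restricts to a diffeomorphism of the regular parts,
and under this identification
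\begin{equation}\label{asymptotic}
\lim_{x\to0}\ \sup_{z\in F}\ \rb^{\,k}\,\big|\nabla_{\gb}^k(g-\gb)\big|_{\gb}(x,z)=0
\qquad\text{for all }k\geq0.
\end{equation}
The singularities have \emph{codimension at least three} if $\Sigma=\varnothing$, or if
$m\geq3$ and all cross sections have singularities of codimension at least three.
\end{defn}

\begin{remark}
If all cross sections are closed manifolds, we recover isolated conical singularities as in
\cite[Definition 2.1]{KV}, with $O(x^\gamma)$ weakened to $o(1)$. At a point of an edge
modelled on $\R^b\times\cC(F')$, the cross section is the $b$-fold spherical suspension of
$F'$. Hence the edge metrics of \cite{DW3} are covered, and the condition on the codimension
means $\dim F'\geq2$. Allowing $F'$ to be singular gives iterated edges.
\end{remark}

The distance to the singular set in the exact cone lies between $\sin(1)\,\rb$ and $\rb$.
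Therefore $\rb/2\leq r\leq2\rb$ near $p$.

A conical space has \emph{bounded geometry at scale $r$}: for some $\iota>0$, the balls
$B(q,\iota r(q))$ carry coordinates in which the metrics $r(q)^{-2}g$ are uniformly
equivalent to the Euclidean one and uniformly bounded in each $C^k$. Indeed, this property
passes from $F$ to $\cC(F)$ by using product charts at $x=1$ and scaling. It passes to a
neighborhood of $p$ by \eqref{asymptotic}, and to $M$ by compactness.

We write $T=O_\infty(r^a)$ if $|\nabla^kT|=O(r^{a-k})$ for all $k\geq 0$. Thus
$\Rm=O_\infty(r^{-2})$. If $\Delta T+A*\nabla T+B*T=O_\infty(r^{a-2})$ with
$A=O_\infty(r^{-1})$ and $B=O_\infty(r^{-2})$, then interior Schauder estimates on the above
balls give
\begin{equation}\label{schauder}
T=O(r^a)\quad\Longrightarrow\quad T=O_\infty(r^a).
\end{equation}

\subsection{Volume and integration by parts}

In the rest of this section the singularities have codimension at least three. Let $\chi_t$ be
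a Lipschitz function of $r$ with values in $[0,1]$ which vanishes for $r\leq t$, equals one
for $r\geq2t$, and has $|\nabla\chi_t|\leq1/t$.

\begin{lem}\label{volume}
We have $\operatorname{vol}\{r<t\}\leq Ct^3$ for all $t>0$. In particular $r^{-2}$ is
integrable. If $V=O(r^{-a})$ is a smooth vector field with $a<2$, then
$\int_M\chi_t\dive V\to0$ as $t\to0$.
\end{lem}

\begin{proof}
We use induction on $m$. By compactness it suffices to estimate the volume of
$\{x<1,\ xr_F<2t\}$ in $\cC(F)$ for small $t$. If $\Sigma_F=\varnothing$, it is at most
$Ct^m$. Otherwise $m\geq4$, and it is at most $C\int_0^1(t/x)^3x^{m-1}dx\leq Ct^3$. Finally,
$\int|\nabla\chi_t||V|\leq Ct^{2-a}$.
\end{proof}

\subsection{Barriers and the maximum principle}

\begin{lem}\label{barrier}
For each $s\in(-1,0)\cup\{\frac12\}$ there is a smooth function $b_s$ on $M$ with
\[
C^{-1}\leq r^{-\min\{s,0\}}\,b_s\leq C,\qquad
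r|\nabla b_s|+r^2|\nabla^2b_s|\leq Cr^{s},\qquad
-\Delta b_s\geq C^{-1}r^{s-2}-C.
\]
\end{lem}

\begin{proof}
If $\Sigma=\varnothing$, take $b_s=1$. Otherwise let $p\in\Sigma$ and let $b^F$ be the
function on its cross section given by induction. For a large constant $K$ put
\[
b:=x^s(K+b^F)\quad\text{if }s<0,\qquad\qquad b:=1-x^s(K-b^F)\quad\text{if }s=\tfrac12 .
\]
Since $n\geq2$, we have $s+n-1>0$. With the upper sign for $s<0$, it follows that
\[
-\Delta_{\gb}\,b=x^{s-2}\big(|s|(s+n-1)(K\pm b^F)-\Delta_Fb^F\big)\geq C^{-1}\rb^{\,s-2}.
\]
The first two bounds of the lemma hold for $b$ near the vertex. By \eqref{asymptotic} they
give $(\Delta_g-\Delta_{\gb})b=o(1)\,\rb^{\,s-2}$ as $x\to0$. Hence
$-\Delta_gb\geq C^{-1}r^{s-2}$ near $p$.

Choose finitely many such functions $b^{(i)}$, and cutoff functions $\psi_i\geq 0$ of the
respective radial variables, supported where these estimates hold, such that
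$\sum\psi_i\geq1$ near $\Sigma$. Then $|\nabla\psi_i|\leq C$ and $|\nabla^2\psi_i|\leq C/r$.
Put $b_s:=1+\sum\psi_ib^{(i)}$. The terms of $\nabla^2b_s$ that contain derivatives of
$\psi_i$ are $O(r^{\min\{s,0\}-1})=o(r^{s-2})$, and the lemma follows.
\end{proof}

For a positive smooth $b$ and a compactly supported Lipschitz function $\phi$ one has
$\int|\nabla\phi|^2\geq\int(-\Delta b/b)\phi^2$. With $b=b_{-1/2}$ and $r_0$ small, this is the
Hardy inequality
\begin{equation}\label{hardy}
\int_Mr^{-2}\phi^2\leq C\int_M|\nabla\phi|^2
\qquad\text{for $\phi$ compactly supported in }\{0<r<r_0\}.
\end{equation}

\begin{lem}\label{maximum}
Let $P=\Delta+\langle A,\nabla\,\cdot\,\rangle+a$, where $r|A|+r^2|a|\to0$ as $r\to0$.
\begin{itemize}
\item[(i)] For $s\in(-1,0)$ we have $Pb_s\leq-C^{-1}r^{s-2}$ near $\Sigma$. If
$a=O(r^{-1})$, this also holds for $s=\frac12$.
\item[(ii)] Let $\alpha\in[0,1)$ and let $r_0$ be small, depending on $P$ and $\alpha$. Let
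$v\leq Cr^{-\alpha}$ be continuous on $\{0<r\leq r_0\}$, with $v\leq0$ on $\{r=r_0\}$. If $v$
is smooth with $Pv\geq0$ wherever it is positive, then $v\leq0$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate from Lemma \ref{barrier}. For (ii) fix $s\in(-1,-\alpha)$. If $v$ is
positive somewhere, then $v/b_s$ attains a positive maximum $t$ at an interior point. At that
point $0\leq Pv\leq t\,Pb_s<0$, a contradiction.
\end{proof}

\section{Tangent cones of Ricci solitons}\label{sec-cones}

In this section $(M^m,g)$, $m\geq2$, is an arbitrary conical space. Along a geodesic $\sigma$,
any vector field satisfies
\begin{equation}\label{geodesic}
\frac{d}{dt}\langle X,\sigma'\rangle=\tfrac12(\cL_Xg)(\sigma',\sigma').
\end{equation}
To make use of this we need enough geodesics that move away from $\Sigma$. Let $(v_j)$ be a
basis of $T_qM$ with dual basis $(v_j^*)$. We call it \emph{$(\eta,L)$-escaping} if
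$|v_j|\leq Lr(q)$, the geodesics $\exp_q(tv_j)$, $0\leq t\leq1$, exist and lie in
$\{r\geq r(q)/L\}$, and their endpoints $q_j$ satisfy
\begin{equation}\label{escaping}
\sum_j|v_j|\,|v_j^*|\,\frac{r(q)}{r(q_j)}\leq\eta .
\end{equation}

\begin{lem}\label{escape}
For every $\eta>0$ there are $L,r_0>0$ such that each point with $r<r_0$ has an
$(\eta,L)$-escaping basis.
\end{lem}

\begin{proof}
The condition is scale invariant, and it is stable in the following sense. On the part of
$B(q,2Lr(q))$ where $r\geq r(q)/2L$, the metric $r(q)^{-2}g$ has bounded geometry, with bounds
depending on $L$. Change it there by a tensor that is sufficiently small in $C^2$, depending
on $L$, and change $r$ by a factor between $\frac12$ and $2$. Since geodesics depend
continuously on the metric, an $(\eta,L)$-escaping basis remains $(8\eta,8L)$-escaping.

We use induction on $m$. There is nothing to prove if $\Sigma=\varnothing$. By stability,
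\eqref{asymptotic}, compactness of $\Sigma$ and scaling, it suffices to find for each $\eta$
escaping bases for $(\cC(F),\gb,\rb)$ at all points $(1,z)$, with $L$ independent of $z$. Let
$\tau\in(0,1)$ be small.

Suppose $r_F(z)<\tau$. By induction there is an $(\eta/24,L')$-escaping basis
$v_1,\dots,v_n$ of $T_zF$. In the product $\R\times F$, with the weight $r_F$, add the vector
$v_0:=v_1+|v_1|\partial_x$. The new dual basis consists of $dx/|v_1|$, $v_1^*-dx/|v_1|$ and
$v_2^*,\dots,v_n^*$. Hence the sum in \eqref{escaping} grows by a factor of at most $3$. On the
relevant set and after rescaling, $\gb$ differs from the product metric by $O(\tau)$ in $C^2$,
and $\rb/r_F=1+O(\tau)$. Stability settles this case once $\tau$ is small enough, and we fix
such a $\tau$.

Suppose $r_F(z)\geq\tau$. For an orthonormal basis $(e_j)$ of $T_zF$ put
\[
v_0:=R\,\partial_x,\qquad v_j:=R\,(\partial_x+\tfrac\tau2e_j),\quad 1\leq j\leq n.
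\]
The corresponding geodesics are straight segments in flat sectors over geodesics of $F$ of
length at most $\tau/2$. Along them $r_F\geq\tau/2$ and $x\geq1+tR$. The numbers
$|v_j||v_j^*|$ depend neither on $R$ nor on $z$, while $\rb(q_j)\geq R\tau/2$. It remains to
choose $R$ large.
\end{proof}

\begin{prop}\label{korn}
Every smooth vector field $X$ on a conical space satisfies
\[
\limsup_{r\to0}\,r|X|\leq C\limsup_{r\to0}\,r^2|\cL_Xg|.
\]
\end{prop}

\begin{proof}
Let $\Lambda>\limsup r^2|\cL_Xg|$ be finite and apply Lemma \ref{escape} with $\eta=\frac12$.
Since $|v_j||v_j^*|\geq1$, we have $2r(q)\leq r(q_j)\leq(L+1)r(q)$, and therefore
$\sum|v_j||v_j^*|\leq L+1$. Now $|X(q)|\leq\sum|v_j^*|\,|\langle X(q),v_j\rangle|$. Integrating
\eqref{geodesic}, we find for all $q$ close to $\Sigma$ that
\[
(r|X|)(q)\leq\tfrac12\max_j\,(r|X|)(q_j)+C\Lambda .
\]
Applied at a maximum point of $r|X|$ on $\{r\geq t\}$, this bounds the maximum independently of
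$t$. Thus $r|X|$ is bounded, and we may take the upper limit on both sides.
\end{proof}

Now let $X$ solve \eqref{soliton}. The trace and the divergence of \eqref{soliton}, together
with the contracted Bianchi identity, give
\begin{equation}\label{X-equation}
\Delta X+\ric(X)=0.
\end{equation}

\begin{thm}\label{cones-flat}
If a conical space satisfies \eqref{soliton}, then $\ric(g_F)=(n-1)g_F$ for all cross
sections, and $r|X|+r^2|\ric(g)|\to0$ as $r\to0$.
\end{thm}

\begin{proof}
Since $\ric=O(r^{-2})$, Proposition \ref{korn} gives $X=O(r^{-1})$. By \eqref{X-equation} and
\eqref{schauder} we get $X=O_\infty(r^{-1})$. Fix $p\in\Sigma$ and pull back
$(t^{-2}g,t^2X)$ by the dilation $x\mapsto tx$. Along a sequence $t\to0$ these pairs converge
locally smoothly on $\cC(F)$ to a pair $(\gb,X_\infty)$ with
\[
\ric(\gb)+\tfrac12\cL_{X_\infty}\gb=0,\qquad|X_\infty|\leq C/\rb .
\]
Write $X_\infty=a\,\partial_x+Z$ with $Z$ tangent to $F$. On any cone
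$\ric(\gb)(\partial_x,\cdot)=0$, so
\[
\partial_xa=0,\qquad x^2\partial_xZ+\nabla^Fa=0.
\]
Fix $z\in F$ and let $x\to\infty$. The decay of $X_\infty$ gives $a=0$. Then $Z$ is independent
of $x$, and $|Z|_{\gb}=x|Z|_{g_F}$ decays only if $Z=0$. Hence $\ric(\gb)=0$, which is the
assertion on $g_F$.

By \eqref{asymptotic}, $r^2|\ric(g)|$ now tends to zero at every $p\in\Sigma$, and uniformly so
by compactness. A second application of Proposition \ref{korn} gives $r|X|\to0$.
\end{proof}

\section{Boundedness of the soliton vector field}\label{sec-bounded}

In this section and the next, $(M,g)$ and $X$ are as in Theorem \ref{main}. We may assume
$\Sigma\neq\varnothing$.

\subsection{A Liouville theorem}

Let $E:=\R^{m-3}_y\times(\R^3_\xi\setminus\{0\})$, with the Euclidean metric $g_0$ and with
$\rho:=|\xi|$. Let $E_s:=E\cap B_s(0)$. For a tensor $T$ with the algebraic symmetries of a
curvature tensor, $\ric(T)$ denotes its Ricci contraction and $T_{ab}$ the two-form
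$T(\partial_a,\partial_b,\cdot,\cdot)$.

\begin{lem}\label{liouville}
Let $V$ be a smooth vector field and $T$ a smooth field of algebraic curvature tensors on $E$,
with $(\rho|V|+\rho^2|T|)(q)\leq C(1+|q|)^{3/4}$. Assume that for some constant $c'$ and all
$a,b$,
\begin{equation}\label{linear}
\ric(T)+\tfrac12\cL_Vg_0=c'g_0,\qquad dT_{ab}=0,\qquad\int_{\{0\}\times S^2}T_{ab}=0 .
\end{equation}
Then $V=0$ and $T=0$.
\end{lem}

\begin{proof}
Both $V$ and $T$ are locally integrable on $\R^m$. We claim that the two differential
equations in \eqref{linear} hold on all of $\R^m$ in the sense of distributions. For the first
one, the boundary term on $\{\rho=t\}$ is $O(t^{-1}\cdot t^2)$ and tends to zero.

For the second, let $\phi$ be a test form of degree $m-3$. Then
\[
\int_{\{\rho>t\}}T_{ab}\wedge d\phi=\pm\int_{\{\rho=t\}}T_{ab}\wedge\phi .
\]
Freezing the coefficients of $\phi$ at $\xi=0$ and writing $dy=dy^1\wedge\dots\wedge dy^{m-3}$,
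we get
\[
\phi=\phi_0(y)\,dy+\sum_{i=1}^3d\xi^i\wedge\phi_i+O(\rho)
=\phi_0(y)\,dy+d\Big(\sum_{i=1}^3\xi^i\phi_i\Big)+O(\rho).
\]
Here the coefficients of the forms $\phi_i$ are compactly supported functions of $y$, and the
sums are absent if $m=3$. The first term contributes nothing, because $T_{ab}$ integrates to
zero over each sphere $\{y\}\times\{\rho=t\}$. The second contributes nothing by Stokes'
theorem. The third contributes $O(t\cdot t^{-2}\cdot t^2)$. This proves the claim.

Thus $T$ satisfies the second Bianchi identity on $\R^m$. Contracting twice and inserting the
first equation gives $\Delta V=0$ on $\R^m$. The mean of $|V|$ over a ball with fixed center
and large radius $R$ is $O(R^{-1/4})$, so $V=0$ by the mean value property. Now $\ric(T)$ is
constant, and the once contracted Bianchi identity shows that $T$ is divergence free on $\R^m$.
Hence the forms $T_{ab}$ are closed and coclosed, so their coefficients are harmonic. Their
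means are $O(R^{-5/4})$, and $T=0$.
\end{proof}

\subsection{Decay along the strata of codimension three}

We call $p\in\Sigma$ \emph{$\eps$-flat} if a neighborhood of $p$ in $\widehat M$ can be
identified with $B_s(0)/\Gamma$, where $\Gamma\subset\{\pm1\}$ acts on $\xi$, in such a way that
$p=0$, the regular part is diffeomorphically identified with $E_s/\Gamma$, and the lifted
metric satisfies
\begin{equation}\label{eps-flat}
\sum_{k=0}^4\rho^k|\partial^k(g-g_0)|\leq\eps .
\end{equation}
For small $\eps$, the functions $r$ and $\rho$ are comparable near such a point.

\begin{prop}\label{decay}
There is $\eps_0=\eps_0(m)>0$ such that $X=O(r^{-1/4})$ in a neighborhood of every
$\eps_0$-flat point.
\end{prop}

\begin{proof}
For a soliton on a subset of $E$ consider the scale invariant quantity
$N:=\rho|X|+\rho^2|\Rm|$, and put $\cN(s):=\sup_{E_s}N$. We claim that there are $\eps_0>0$ and
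$L>1$ with the following property. If a soliton $(g,X,c)$ on $E_L$ satisfies \eqref{eps-flat}
with $\eps=\eps_0$, and if $\rho|X|\leq\eps_0$ and $|c|\leq\eps_0$, then
\begin{equation}\label{halving}
\cN(1)\leq\tfrac12\sup_{1\leq s\leq L}s^{-3/4}\cN(s).
\end{equation}

Suppose not, and take counterexamples with $\eps_i\to0$ and $L_i\to\infty$. Then
$\delta_i:=\cN_i(1)>0$ and $\cN_i(s)\leq2s^{3/4}\delta_i$ for $1\leq s\leq L_i$. Choose
$(y_i,\xi_i)\in E_1$ at which $N_i\geq\delta_i/2$. Translate $y_i$ to the origin and dilate by
$|\xi_i|^{-1}\geq1$. We obtain solitons $(g_i,X_i,c_i)$ on $E_{L_i-1}$ with the same smallness
properties, for which
\[
N_i(q)\leq2\delta_i(1+|q|)^{3/4},\qquad\max_{\{0\}\times S^2}N_i\geq\delta_i/2 .
\]
Besides \eqref{X-equation}, every soliton satisfies
\[
\Delta\Rm=\nabla_X\Rm+\nabla X*\Rm+\Rm*\Rm+c*\Rm,
\]
which is the evolution equation of the curvature under the associated local Ricci flow. We
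regard these as linear equations for $X_i/\delta_i$ and $\Rm_i/\delta_i$. Their coefficients
are locally bounded in $C^1$. By Schauder estimates, a subsequence converges in
$C^2_{\mathrm{loc}}(E)$ to a pair $(V,T)\neq0$ with the growth required in Lemma
\ref{liouville}. Dividing \eqref{soliton} and the second Bianchi identity by $\delta_i$, we
see that $c_i/\delta_i$ converges and that the first two equations in \eqref{linear} hold.

To obtain the third, let $\sigma_\theta(t)$, $t\in[0,\pi]$, $\theta\in[0,2\pi]$, be the
meridians of $\{0\}\times S^2$ from one pole to the other. Let $\Pi_\theta(t)$ be the
$g_i$-parallel transport along $\sigma_\theta|_{[0,t]}$. The endpoints are fixed, so
\[
\partial_\theta\Pi_\theta(\pi)=\pm\,\Pi_\theta(\pi)\int_0^\pi
\Pi_\theta(t)^{-1}\,\Rm_i(\partial_t\sigma,\partial_\theta\sigma)\,\Pi_\theta(t)\,dt .
\]
The left side integrates to zero over $\theta\in[0,2\pi]$. In Euclidean coordinates
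$\Pi_\theta(t)\to\mathrm{Id}$ uniformly as $i\to\infty$. After division by $\delta_i$ we
therefore obtain $\int_{\{0\}\times S^2}T_{ab}=0$. This contradicts Lemma \ref{liouville} and
proves \eqref{halving}.

Now let $p$ be $\eps_0$-flat. By Theorem \ref{cones-flat} we can choose $s_0$ so small that the
chart contains $E_{2s_0}$, that $\rho|X|\leq\eps_0$ there, and that $|c|s_0^2\leq\eps_0$. For
$|y|<s_0$ put $\psi(s):=s^{-3/4}\sup_{E\cap B_s(y,0)}N$. By scaling, \eqref{halving} gives
$\psi(s)\leq\frac12\sup_{[s,Ls]}\psi$ for $s\leq s_0/L$. Hence for every $t\in(0,s_0/L)$ the
finite number $\sup_{[t,s_0]}\psi$ is at most $\sup_{[s_0/L,s_0]}\psi$, which is bounded
independently of $y$. Taking $s=2\rho$, we get $N\leq C\rho^{3/4}$ near $p$.
\end{proof}

\subsection{The strata of higher codimension}

\begin{lem}\label{deep}
Consider a conical space with singularities of codimension at least three on which
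$r^2|\ric|\to0$ as $r\to0$. For each $\eps>0$ there is a closed set $\Sigma'\subset\Sigma$,
empty if $m=3$, such that all points of $\Sigma\setminus\Sigma'$ are $\eps$-flat and
\[
\int_{\{\dist(\cdot,\Sigma')<s\}}r^{-2}\leq Cs^2\qquad\text{for all }s>0 .
\]
\end{lem}

\begin{proof}
By \eqref{asymptotic} the tangent cones are Ricci flat. So the cross sections are Einstein with
constant $n-1$, and in particular they satisfy the hypothesis of the lemma. If $m=3$, they are
the round $S^2$ or $\R P^2$, and every singular point is $\eps$-flat.

Let $m\geq4$ and $p\in\Sigma$. Let $\Sigma_F'$ be given by induction for some $\eps'\ll\eps$.
Near a point $(x_0,z_0)$ with $z_0\in\Sigma_F\setminus\Sigma_F'$, use as coordinates $x-x_0$
and $x_0$ times the $\eps'$-flat chart at $z_0$. On a small enough neighborhood, $\gb$ satisfies
\eqref{eps-flat} with $\eps/2$ in place of $\eps$. By \eqref{asymptotic} there is thus $s_p>0$,
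independent of $z_0$, such that $(x_0,z_0)$ is $\eps$-flat for $g$ whenever $x_0<2s_p$. Put
\[
\Sigma_p':=\{p\}\cup\big((0,s_p]\times\Sigma_F'\big).
\]
For small $s$, a point within distance $s$ of $\Sigma_p'$ has $x<Cs$ or
$\dist_F(z,\Sigma_F')<Cs/x$. Since $r_F^{-2}$ is integrable, the integral of $r^{-2}$ over these
points is at most
\[
C\int_0^{Cs}x^{m-3}\,dx+C\int_0^1(s/x)^2x^{m-3}\,dx .
\]
The second term occurs only if $\Sigma_F'\neq\varnothing$, and then $m\geq5$. So the sum is at
most $Cs^2$. Finally, cover $\Sigma$ by finitely many of the sets $\{x<s_p\}$ and let $\Sigma'$
be the union of the corresponding $\Sigma_p'$. For $s$ bounded away from zero the estimate
follows from Lemma \ref{volume}.
\end{proof}

\begin{thm}\label{X-bounded}
The vector field $X$ is bounded. Consequently $X=O_\infty(1)$ and $\ric=O_\infty(r^{-1})$.
\end{thm}

\begin{proof}
By \eqref{X-equation} and \eqref{soliton},
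\[
\tfrac12\Delta|X|^2=|\nabla X|^2-\ric(X,X)
=|\nabla X|^2+\tfrac12\langle X,\nabla|X|^2\rangle-c|X|^2 .
\]
Put $w:=|X|$ and $P:=\Delta-\langle X,\nabla\,\cdot\,\rangle+c$. Kato's inequality gives
$Pw\geq0$ on $\{w>0\}$. By Theorem \ref{cones-flat}, Lemma \ref{maximum} applies to $P$.

Let $\eta>0$ be small. Choose $r_0$ such that \eqref{hardy} holds and such that
$Pb_{-1/4}\leq0$ and $r|X|+r^2|c|\leq\eta$ on $\{r\leq r_0\}$. Choose $K>0$ with $Kb_{-1/4}>w$
on $\{r=r_0\}$. Let $v:=(w-Kb_{-1/4})_+$ on $\{r\leq r_0\}$, extended by zero. This function is
locally Lipschitz, and $Pv\geq0$ where $v>0$. Testing with $\chi^2v$, for a compactly supported
Lipschitz function $\chi\geq0$, gives
\[
\int|\nabla(\chi v)|^2\leq\int v^2|\nabla\chi|^2
+\eta\int\frac{\chi v}{r}\Big(|\nabla(\chi v)|+v|\nabla\chi|+\frac{\chi v}{r}\Big).
\]
If $\eta$ is small compared to the constant in \eqref{hardy}, we conclude that
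\begin{equation}\label{caccioppoli}
\int r^{-2}\chi^2v^2\leq C\int w^2|\nabla\chi|^2 .
\end{equation}

Let $\Sigma'$ be given by Lemma \ref{deep} with $\eps=\eps_0$. Define $\chi_s'$ like $\chi_s$,
with $\dist(\cdot,\Sigma')$ in place of $r$, so that $\chi_s'\equiv1$ if
$\Sigma'=\varnothing$. By Proposition \ref{decay} and compactness, $w\leq C_sr^{-1/4}$ on the
support of $\chi_s'$. For $\chi=\chi_t\chi_s'$, Lemmas \ref{volume} and \ref{deep} bound the
right side of \eqref{caccioppoli} by
\[
C_s\,t^{1/2}+C\sup_{\{r\leq2s\}}(rw)^2 .
\]
Letting first $t\to0$ and then $s\to0$, we get $v=0$. Thus $w=O(r^{-1/4})$ on $M$.

We can now apply Lemma \ref{maximum} to $w-K'b_{1/2}$ with $K'$ large, and find that $w$ is
bounded. The remaining assertions follow from \eqref{X-equation}, \eqref{schauder} and
\eqref{soliton}.
\end{proof}

\section{Steady, shrinking and expanding Ricci solitons}\label{sec-gradient}

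\begin{prop}\label{density}
There is a smooth function $u$ on $M$ with
\[
\dive(\nabla u+uX)=0,\qquad C^{-1}\leq u\leq C,\qquad|\nabla u|+r|\nabla^2u|=O(r^{-1/4}).
\]
\end{prop}

\begin{proof}
Put $Pu:=\dive(\nabla u+uX)=\Delta u+\langle X,\nabla u\rangle+(\dive X)u$ and $b:=b_{1/2}$. By
Theorem \ref{X-bounded}, all parts of Lemma \ref{maximum} apply to $P+\lambda$, for any
constant $\lambda$.

\emph{Existence and upper bound.} Exhaust $M$ by an increasing sequence of connected,
relatively compact, smooth domains $M_j$. Let $u_j>0$ be the principal Dirichlet eigenfunction
on $M_j$, so that $Pu_j=-\lambda_ju_j$, normalized to be one at a fixed point. The number
$\lambda_j$ is also the principal eigenvalue of the adjoint operator
$\Delta-\langle X,\nabla\,\cdot\,\rangle$. Hence it is positive, and it decreases with $j$. By
Harnack's inequality the $u_j$ are locally uniformly bounded above and below.

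Choose $r_0$ with $(P+\lambda_1)b<0$ on $\{r\leq r_0\}$. As in the proof of Lemma
\ref{maximum}, the quotient $u_j/b$ has no interior maximum in $M_j\cap\{r<r_0\}$. It vanishes
on $\partial M_j$, so the $u_j$ are uniformly bounded. A subsequence converges to a bounded
positive solution of $Pu=-\lambda u$. By \eqref{schauder} we have $u=O_\infty(1)$, so
$\nabla u+uX=O(r^{-1})$. Lemma \ref{volume} yields $\lambda\int u=0$, that is, $\lambda=0$.

\emph{Lower bound.} Let $K:=1+\sup b$. Near $\Sigma$ we have $P(K-b)=K\dive X-Pb\geq0$. Lemma
\ref{maximum}(ii), applied to $\delta(K-b)-u$ with $\delta>0$ small, gives $u\geq\delta$ near
$\Sigma$.

\emph{Derivatives.} So far $v:=|\nabla u|=O(r^{-1})$, and the equation gives
$\Delta u=O_\infty(r^{-1})$. At a point where $v>0$ take an orthonormal basis with
$e_1=\nabla u/v$. Then $|\nabla v|^2=\sum_ju_{1j}^2$, and with $\kappa:=\frac1{2(m-1)}$,
\[
|\nabla^2u|^2\geq|\nabla v|^2+\sum_{j>1}u_{1j}^2+\frac{(\Delta u-u_{11})^2}{m-1}
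\geq(1+\kappa)|\nabla v|^2-(\Delta u)^2 .
\]
On $\{v\geq1\}$, Bochner's formula and $\ric=O(r^{-1})$ now give
\[
v\Delta v-\kappa|\nabla v|^2\geq-(\Delta u)^2-v|\nabla\Delta u|-|\ric|\,v^2\geq-Cr^{-2}v,
\]
and hence $\Delta v^{1-\kappa}\geq-Cr^{-2}$. Put $s:=-(1-\kappa)/4$. For $r_0$ small and $K'$
large we have $K'b_s\geq1$, and $v^{1-\kappa}-K'b_s$ satisfies the hypotheses of Lemma
\ref{maximum}(ii) for the operator $\Delta$ and $\alpha=1-\kappa$. We conclude that
$v=O(r^{-1/4})$. The Schauder estimate for $u-u(q)$ on $B(q,\iota r(q))$ then gives
$\nabla^2u=O(r^{-5/4})$.
\end{proof}

\begin{thm}\label{gradient}
The function $f:=-\log u$ satisfies $\ric+\nabla^2f=c\,g$, and $f$, $|\nabla f|$ and $\scal$
are bounded. If $c\leq0$, then $f$ is constant.
\end{thm}

\begin{proof}
Put
\[
Y:=X-\nabla f,\qquad S:=\ric+\nabla^2f-c\,g,\qquad
\Theta:=\scal+2\Delta f-|\nabla f|^2+2cf .
\]
Then $\dive(uY)=0$ by Proposition \ref{density}, and $S=-\frac12\cL_Yg$ by \eqref{soliton}.
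From $\dive\ric=\frac12d\,\scal$ and $\dive\nabla^2f=d\Delta f+\ric(\nabla f)$ we obtain
\begin{equation}\label{bianchi}
\dive(uS)=\tfrac12\,u\,d\Theta .
\end{equation}
These three identities combine to
\begin{equation}\label{divergence}
\dive\big(uS(Y)-\tfrac12u\Theta Y\big)=u\langle S,\nabla Y\rangle=-u|S|^2 .
\end{equation}
By Theorem \ref{X-bounded} and Proposition \ref{density} we have $Y=O(r^{-1/4})$, while $S$ and
$\Theta$ are $O(r^{-5/4})$. The vector field on the left of \eqref{divergence} is therefore
$O(r^{-3/2})$, and Lemma \ref{volume} gives $S=0$. So the soliton is gradient and $Y$ is a
Killing field.

Theorem \ref{X-bounded}, applied to the soliton field $\nabla f$, shows that $|\nabla f|$ is
bounded. By \eqref{bianchi} the function $\Theta$ is constant. Since $\scal+\Delta f=mc$, both
\[
\scal+|\nabla f|^2-2cf\qquad\text{and}\qquad a:=\Delta f-|\nabla f|^2+2cf
\]
are constant. The first shows that $\scal$ is bounded. The second says that
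$\dive(u\nabla f)=u(a-2cf)$. Integrating with Lemma \ref{volume}, we get $a=2c\bar f$, where
$\bar f:=\int uf/\int u$. Multiplying by $f-\bar f$ and integrating again, we get
\[
\int_Mu|\nabla f|^2=2c\int_Mu(f-\bar f)^2 .
\]
If $c\leq0$, this forces $\nabla f=0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Singularities of codimension two}\label{sec-two}

\subsection{Non-gradient solitons with an edge}

\begin{proof}[Proof of Theorem \ref{main-edge}]
Let $k_0$ be the round metric on $S^m\subset\R^2\times\R^{m-1}$, and let $O(2)$ act on the first
factor. The fixed point set is $\Sigma=S^{m-2}$. Its complement is $H\times S^1_\theta$, where
$H$ is an open hemisphere of dimension $m-1$. There, an $O(2)$-invariant metric $k$ on $S^m$ has
the form
\[
k=k_H+e^{2\ell}d\theta^2,\qquad\ell=\log|\partial_\theta|_k .
\]
Let $\nu:=e^{-\ell}\partial_\theta$, and let
$W^a:=-k^{ij}\big(\Gamma_{ij}^a(k)-\Gamma_{ij}^a(k_0)\big)$. The field $W$ is invariant, hence
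tangent to $H$. For a smooth invariant function $\varphi$ on $S^m$ and a constant $\beta>0$ we
make the ansatz
\begin{equation}\label{ansatz}
g:=k_H+\beta^2e^{2\ell+2\varphi}d\theta^2,\qquad X:=W+2\ell\,\nabla\varphi .
\end{equation}
Derivatives and norms of $\varphi$ and $\ell$ refer to $k$.

\emph{Step 1: the equation.} Put $Q(k):=\ric(k)+\frac12\cL_Wk-(m-1)k$. The formulas for warped
products give, on vectors tangent to $H$,
\begin{align*}
\ric(g)&=\ric(k)-\nabla^2\varphi-d\varphi\otimes d\varphi
-(d\ell\otimes d\varphi+d\varphi\otimes d\ell),\\
\tfrac12\cL_Xg&=\tfrac12\cL_Wk+2\ell\,\nabla^2\varphi
+(d\ell\otimes d\varphi+d\varphi\otimes d\ell).
\end{align*}
The singular terms containing $d\ell$ cancel in the sum, which is the purpose of the logarithm
in $X$. Next, $\langle\nabla\ell,\nabla\varphi\rangle=\nabla^2\varphi(\nu,\nu)$. Hence for the
$g$-unit vector $\nu'$ along $S^1$,
\begin{align*}
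\ric(g)(\nu',\nu')&=\ric(k)(\nu,\nu)-\Delta_k\varphi-\nabla^2\varphi(\nu,\nu)
-|\nabla\varphi|^2,\\
\tfrac12(\cL_Xg)(\nu',\nu')&=\tfrac12(\cL_Wk)(\nu,\nu)+W(\varphi)
+2\ell\big(\nabla^2\varphi(\nu,\nu)+|\nabla\varphi|^2\big).
\end{align*}
All mixed components vanish by invariance. So $(g,X)$ solves \eqref{soliton} with $c=m-1$ if
and only if
\begin{equation}\label{edge-equation}
\begin{split}
0=Q(k)&+(2\ell-1)\nabla^2\varphi-d\varphi\otimes d\varphi\\
&+\big((2\ell-1)|\nabla\varphi|^2-\Delta_k\varphi+W(\varphi)\big)\,\nu^\flat\otimes\nu^\flat .
\end{split}
\end{equation}

\emph{Step 2: existence.} Fix $p>m$ and a smooth invariant function $\varphi_1$ which is not
constant on $\Sigma$, and let $\varphi=t\varphi_1$. With
$\nu_0:=\partial_\theta/|\partial_\theta|_{k_0}$ we have
\[
\ell=\log|\partial_\theta|_{k_0}+\tfrac12\log k(\nu_0,\nu_0),\qquad
\nu^\flat=k(\nu_0,\nu_0)^{-1/2}\,k(\nu_0,\cdot).
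\]
Here $\nu_0$ is bounded and $\log|\partial_\theta|_{k_0}\in L^p$. Since $W^{2,p}\subset C^1$,
the right side of \eqref{edge-equation} is a smooth function of $(k,t)$ near $(k_0,0)$, for $k$
among the invariant $W^{2,p}$ tensors on $S^m$, with values in the invariant $L^p$ tensors. It
vanishes at $(k_0,0)$. Its derivative in $k$ at this point is $\frac12\Delta_L-(m-1)$, where
$\Delta_L$ is the nonnegative Lichnerowicz Laplacian of $k_0$.

On trace-free tensors this operator equals $\frac12\nabla^*\nabla+1$. On multiples of $k_0$ it
acts as $\frac12(-\Delta-2(m-1))$. The spectrum of $-\Delta$ begins with $0$, $m$, $2(m+1)$,
and $m<2(m-1)<2(m+1)$ because $m\geq3$. So the derivative is an isomorphism. The implicit
function theorem gives an invariant solution $k\in W^{2,p}\subset C^{1,\alpha}$ for every small
$t\neq0$.

\emph{Step 3: the singularity.} Let $s$ be the round distance to $\Sigma$. Equation
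\eqref{edge-equation} is a quasilinear elliptic system with principal part
$-\frac12k^{ij}\partial_i\partial_jk$. Rescale the ball of radius $s(q)/2$ around $q$ to unit
size. Then $(k-k(q))/s(q)$ is bounded in $C^{1,\alpha}$, and the lower order terms of its
equation are uniformly smooth functions of the position, the unknown and its first derivatives,
because $s\log s$ is bounded. By Schauder theory $k$ is smooth off $\Sigma$, and
$s^j|\partial^jk|\leq C_js$ for $j\geq1$.

Near $q_0\in\Sigma$ choose equivariant coordinates in $\R^{m-2}\times\R^2$ in which $k(q_0)$ is
Euclidean. Since $g=k+(\beta^2e^{2\varphi}-1)\nu^\flat\otimes\nu^\flat$, condition
\eqref{asymptotic} holds at $q_0$. The tangent cone is the product of $\R^{m-2}$ with the flat
cone of angle $2\pi\beta e^{\varphi(q_0)}$. If $2\pi\beta\in I$ and $t$ is small, all these
angles lie in $I$.

\emph{Step 4: the soliton is not gradient.} Suppose $\ric(g)+\nabla_g^2f=c'g$ for some constant
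$c'$. After averaging we may assume that $f$ is invariant. Then $Y:=X-\nabla f$ is a vector
field on $H$ with $\cL_Yk_H=2(m-1-c')k_H$. The metric $k_H$ is $C^1$ up to $\partial H$, so its
Christoffel symbols are bounded. Hence the unit speed geodesics which start near $\partial H$,
in a fixed narrow cone of directions around the inward normal, reach a fixed compact subset of
$H$ in bounded time. By \eqref{geodesic}, $Y$ is bounded. Since $W$ is bounded too,
\[
df=2\log s\;d\varphi+O(1)\qquad\text{as }s\to0 .
\]
Integrating in the direction of $s$ shows that $f$ is bounded. Now choose $q_1,q_2\in\Sigma$
with $\varphi(q_1)\neq\varphi(q_2)$. Integrating within a level set of $s$, we find in collar
coordinates
\[
f(s,q_1)-f(s,q_2)=2\big(\varphi(q_1)-\varphi(q_2)\big)\log s+O(1).
\]
This is unbounded, a contradiction.
\end{proof}

\subsection{Ricci solitons on conical surfaces}

Let $(M,g)$ be a surface as in Theorem \ref{main-surface}. Near a cone point of angle
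$2\pi\beta$ put $\zeta:=x^{1/\beta}e^{i\theta}$. Because $\gamma>0$, the metric
$|\zeta|^{2-2\beta}g$ extends H\"older continuously to $\zeta=0$. By the Korn--Lichtenstein
theorem it has an isothermal coordinate $z$ of class $C^1$ with $z(0)=0$. Thus $g=U\gh$ for a
smooth metric $\gh$ on the closed surface $\widehat M$, where $U$ is comparable to
$|z|^{2\beta-2}$ and $r$ is comparable to $|z|^\beta$.

A conformal vector field $Y$ on $M$ is given near the cone point by a holomorphic function
$\xi$ on a punctured disc, and
\begin{equation}\label{order}
r|Y|_g\to0\quad\Longleftrightarrow\quad\xi=o(|z|^{1-2\beta}).
\end{equation}
In dimension two, \eqref{soliton} says that $X$ is conformal and that $\scal+\dive X=2c$.

\begin{proof}[Proof of Theorem \ref{main-surface}(i)]
Here $\beta\leq\frac12$. By Theorem \ref{cones-flat} and \eqref{order}, the function $\xi$
belonging to $X$ extends holomorphically with $\xi(0)=0$. So $|X|_g=O(r)$. By
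\eqref{X-equation} and \eqref{schauder} we get $X=O_\infty(r)$, and $\ric$ is bounded.

The equation $\dive(\nabla u+uX)=0$ is equivalent to
\[
\dive_{\gh}(\nabla_{\gh}u+u\,UX)=0 .
\]
We have $|UX|_{\gh}=O(|z|^{2\beta-1})$, so $UX\in L^p(\widehat M,\gh)$ for some $p>2$.
Approximate $UX$ in $L^p$ by smooth vector fields. For a smooth field on a closed manifold the
equation has a positive solution, namely the principal eigenfunction (see \cite[\S2]{DL}), and
we normalize its maximum to be one. These solutions are bounded in $W^{1,p}$ by the $L^p$
estimate for $\Delta_{\gh}$. They are uniformly positive by the Harnack inequality for
divergence form equations with drift in $L^p$, $p>2$, see \cite{Ser}. A limit is a continuous
positive solution $u$ on $\widehat M$, smooth on $M$.

Near a cone point, $UX\in L^p$ for every finite $p$ with $1-2/p<2\beta$. So $u\in W^{1,p}$
there, and $u$ is H\"older continuous in $z$ with any exponent less than $2\beta$. In particular
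$u-u(0)=O(r^{3/2})$. Since $\dive X=O_\infty(1)$, \eqref{schauder} improves this to
$u-u(0)=O_\infty(r^{3/2})$. In the notation of the proof of Theorem \ref{gradient}, it follows
that $\nabla f$ and $Y$ are $O(r^{1/2})$, while $S$ and $\Theta$ are $O(r^{-1/2})$. All vector
fields whose divergence is integrated in that proof are thus bounded. Their flux through small
circles around the cone points tends to zero. The same computation therefore gives $S=0$, and
$\nabla f=0$ if $c\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-surface}(ii)]
Let $\gh$ be the unit round metric on $\C\cup\{\infty\}$. Choose distinct points
$p_1,p_2,p_3\in\C$ and put $p_4:=\infty$. Let $V$ be the conformal field generating the real
translations. It vanishes to second order at $p_4$. Fix $\delta\in(0,\frac1{12})$ with
$\pi+2\pi\delta<\vartheta$. For $|\sigma|<\delta$ put
\[
\beta_1=\beta_2=\beta_3:=\tfrac12+\delta,\qquad\beta_4:=\tfrac12-3\delta+\sigma,\qquad
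U_\sigma:=\prod_{i=1}^4d_i^{\,2\beta_i-2},
\]
where $d_i$ is the chordal distance to $p_i$. Away from $p_i$ we have
$\Delta_{\gh}\log d_i^2=-1$, and hence $\Delta_{\gh}\log U_\sigma=2-\sigma$ away from the four
points. Consequently $g:=U_\sigma e^\psi\gh$ and $X:=tV$ solve \eqref{soliton} provided that
\begin{equation}\label{surface-equation}
\Delta_{\gh}\psi=t\dive_{\gh}(U_\sigma e^\psi V)+\sigma-2c\,U_\sigma e^\psi,\qquad
c:=\frac{2\pi\sigma}{\int U_\sigma e^\psi\,dV_{\gh}} .
\end{equation}
We read this equation in the sense of distributions on the sphere. Its right side has mean zero.

Uniformly in $\sigma$, we have $U_\sigma V\in L^p$ for some $p>2$ and $U_\sigma\in L^q$ for some
$q>1$. Taking $p$ close to $2$, we also have $L^q\subset W^{-1,p}$. Since $W^{1,p}$ embeds in a
H\"older space, the right side of \eqref{surface-equation} maps the unit ball of $W^{1,p}$ to
$W^{-1,p}$, with supremum and Lipschitz constant $O(|t|+|\sigma|)$. On elements of mean zero,
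$\Delta_{\gh}:W^{1,p}\to W^{-1,p}$ is an isomorphism. The contraction principle thus gives a
H\"older continuous solution $\psi$ for all small $t$ and $\sigma$.

This solution is smooth away from the $p_i$. On an annulus of radius $s$ around $p_i$, rescaled
to unit size, the coefficients on the right of \eqref{surface-equation} are $O(s^{2\delta})$
with all derivatives. Interior estimates give $|z|^j|\partial^j(\psi-\psi(p_i))|=O(|z|^\alpha)$
for some $\alpha>0$ and all $j$. So $g$ has conical singularities of positive rate, with angles
$2\pi\beta_i<\vartheta$. The sign of $c$ is that of $\sigma$, so all three types occur.

Let $t\neq0$. We claim that every conformal field $Y$ on $(M,g)$ with bounded divergence
vanishes. By Proposition \ref{korn} we have $r|Y|\to0$. Since $\beta_i<1$, \eqref{order} shows
that $Y$ extends holomorphically across each $p_i$. Near $p_i$,
\[
\dive_gY=Y(\log U_\sigma+\psi)+O(1)
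=(2\beta_i-2)\operatorname{Re}\frac{\xi(0)}{z}+o(|z|^{-1}),
\]
and therefore $\xi(0)=0$. A holomorphic vector field on the sphere with four zeros vanishes,
which proves the claim.

Suppose now that $\ric(g)+\nabla^2f=c'g$. Then $\nabla^2f$ is a multiple of $g$, so the rotation
of $\nabla f$ by a right angle is a Killing field. By the claim $f$ is constant. Hence
$\scal(g)$ is constant, and so is $\dive X$. The claim then gives $X=0$, contrary to $t\neq0$.
\end{proof}

\end{document}
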